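\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cent}{\mathcal C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fV}{\mathfrak V}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp bounds on periods of curves]{Sharp bounds on periods of curves\\ for split rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,A_2$ be complex rational maps of degree $d\geq2$ outside the power, Chebyshev, and Latt\`es families. We prove that an irreducible curve in $\P^1\times\P^1$ that has dominant coordinate projections and is periodic under $(x,y)\mapsto(A_1(x),A_2(y))$ has period at most $2d-2$ if $d\neq5$, and at most $12$ if $d=5$. These bounds are attained in every degree. We also list all periods that occur for maps of degree at most $d$, both for curves and for subvarieties of $(\P^1)^m$, and we obtain optimal bounds for common iterates and for the stabilization of centralizers of iterates.
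\end{abstract}

\maketitle

\section{Introduction}

Two complex rational maps $A_1,A_2$ of degree at least two define a split endomorphism
\[
(A_1,A_2):(x,y)\longmapsto(A_1(x),A_2(y))
\]
of $\P^1\times\P^1$. In this paper, the word \emph{curve} always means an irreducible algebraic curve all of whose coordinate projections are dominant. This leaves out vertical and horizontal lines, whose periods are just periods of points. A curve $C$ is \emph{periodic} if $(A_1,A_2)^{\circ n}(C)=C$ for some $n\geq1$, and the smallest such $n$ is its \emph{period}. Periodic curves can exist only when $\deg A_1=\deg A_2$. Latt\`es maps and the M\"obius conjugates of $z^{\pm d}$ and $\pm T_d$, where $T_d$ is the Chebyshev polynomial, are called \emph{special}. They give rise to curves of arbitrarily large period (see \cite[Section~1 and Example~3.1]{PakB}), so we deal with non-special maps.

Invariant curves were described by Medvedev and Scanlon \cite{MS} for polynomials, and by Pakovich \cite{PakInv} for rational maps. For non-special polynomials of degree $d$, Ghioca and Nguyen \cite{GN} showed that the periods do not exceed $d^{2d^4}/2$. Pakovich \cite{PakPoly} replaced this by a bound in terms of the symmetries of the two Julia sets, which is at most $d^2$.

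For rational maps, the earlier bounds involve more than the degree. Those of Bell, Ghioca, and Tucker \cite{BGT} depend on a number field of definition and a place of good reduction. Those of DeMarco and Mavraki \cite[Theorem~1.2]{DM} depend on the bidegree of the curve. For general maps of a given degree, all periods equal one \cite{PakGen}. The closest result to ours is due to Pakovich \cite[Theorem~1.1]{PakB}: for each non-special pair $A_1,A_2$, all periods divide some integer $N=N(A_1,A_2)$. The proof relies on a theorem of Beaumont \cite{Beaumont} and gives no estimate for $N$. As noted in \cite{PakB}, a bound in terms of the degree alone was not known.

We show that such a bound exists, and we find the best one. Set
\[
P(d)=\begin{cases}2d-2,& d\neq5,\\ 12,& d=5.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $A_1,A_2$ be non-special rational maps of degree $d\geq2$. Then there is a positive integer $N\leq P(d)$ such that
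\[
(A_1^{\circ N},A_2^{\circ N})(C)=C
\]
for all $(A_1,A_2)$-periodic curves $C$. For every $d\geq2$, some pair of non-special maps of degree $d$ has a periodic curve of period exactly $P(d)$.
\end{theorem}

In fact, we can say precisely which periods occur. Let $\Pi(d)$ be the set of positive integers $n$ that satisfy at least one of the conditions
\[
n\leq d;\qquad n\text{ is even and }n\leq2d-2;\qquad n=12,\ d\geq5;\qquad n=15,\ d\geq11.
\]

\begin{theorem}\label{thm:set}
Let $d\geq2$. An integer $n$ is the period of a periodic curve for some pair of non-special rational maps of degree at most $d$ if and only if $n\in\Pi(d)$.
\end{theorem}

When $A_1=A_2$, the bound is roughly halved. Let $\Cent(A)$ denote the set of nonconstant rational maps commuting with $A$, and let $\Cent_\infty(A)$ be the union of the sets $\Cent(A^{\circ n})$, $n\geq1$.

\begin{theorem}\label{thm:diag}
Let $A$ be a non-special rational map of degree $d\geq2$. Then there is a positive integer $N$, with $N\leq d-1$ if $d\neq3$ and $N\leq4$ if $d=3$, such that all $(A,A)$-periodic curves are $(A^{\circ N},A^{\circ N})$-invariant and
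\[
\Cent_\infty(A)=\Cent(A^{\circ N}).
\]
For each of the two assertions, the bound on $N$ is optimal in every degree.
\end{theorem}

The equality $\Cent_\infty(A)=\Cent(A^{\circ N})$ with an unspecified $N$ is Beaumont's theorem \cite[Corollary~1.4]{Beaumont}, which also covers Latt\`es and Chebyshev maps. Its proof uses arithmetic equidistribution. Our proof is algebraic and does not depend on that theorem.

These results come from a simultaneous description of all periodic curves. We say that a rational map $F$ \emph{normalizes} a finite group $G$ of M\"obius transformations if there is an automorphism $\varphi$ of $G$ such that
\begin{equation}\label{eq:norm}
F\circ g=\varphi(g)\circ F,\qquad g\in G.
\end{equation}
In this case the set
\[
\cS(G,F)=\{g\circ F^{\circ j}: g\in G,\ j\geq0\}
\]
is a semigroup, and all its elements normalize $G$.

\begin{theorem}\label{thm:structure}
Let $A_1,\ldots,A_m$, $m\geq2$, be non-special rational maps of degree at least two such that the endomorphism $\Phi=(A_1,\ldots,A_m)$ of $(\P^1)^m$ has a periodic curve. Then there exist a finite group $G$ of M\"obius transformations, a non-special map $F$ of degree at least two normalizing $G$, an integer $k\geq1$, maps $B_1,\ldots,B_m\in G\circ F^{\circ k}$, and rational maps $X_1,\ldots,X_m$ such that the diagram
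\begin{equation}\label{eq:diagram}
\begin{CD}
(\P^1)^m @>{(B_1,\ldots,B_m)}>> (\P^1)^m\\
@V{(X_1,\ldots,X_m)}VV @VV{(X_1,\ldots,X_m)}V\\
(\P^1)^m @>{(A_1,\ldots,A_m)}>> (\P^1)^m
\end{CD}
\end{equation}
commutes, and the $\Phi$-periodic curves are exactly the curves parametrized by
\begin{equation}\label{eq:param}
(X_1\circ U_1,\ldots,X_m\circ U_m),\qquad U_1,\ldots,U_m\in\cS(G,F).
\end{equation}
If $A_1=\cdots=A_m$, one can take $B_1=\cdots=B_m$.
\end{theorem}

Thus $G$ takes over the role that the symmetry group of the Julia set has for polynomials. The exceptional values in the theorems above come from the groups of the regular polyhedra.

As in \cite{PakInv,PakB}, we first pass to maps that are not generalized Latt\`es maps. We then regard periodic curves as automorphisms of the inversive closure of $\C(z)$ with respect to $A_1$. This field is a standard object of difference algebra \cite{Cohn}, a subject applied to algebraic dynamics in \cite{CH,MS}. The group of automorphisms that we use is built from the finite groups attached to centralizers in \cite{PakComm}. The main new step is to show, by L\"uroth's theorem, that its elements of degree one become M\"obius transformations in a suitable coordinate, in which the dynamics still has degree $d$.

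Section~2 collects the results we quote and analyzes maps that normalize a finite group. Theorem~\ref{thm:structure} is proved in Section~3. Section~4 contains the proofs of Theorems~\ref{thm:main}--\ref{thm:diag}, the extremal examples, and the optimal form of a result of DeMarco and Mavraki on common iterates. In Section~5 we determine the periods of subvarieties of $(\P^1)^m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semiconjugate and commuting rational maps}
All rational maps are nonconstant. The terms special and non-special are applied only to maps of degree at least two. A map is special if and only if one of its iterates is \cite[Lemma~2.12]{fin}. If $A\circ X=X\circ B$, then $A$ is special if and only if $B$ is \cite[Corollary~4.3]{Milnor}. We use these two facts without further reference.

Let $\nu$ be a function on $\P^1$ with positive integer values such that the set $\{\nu>1\}$ is finite and nonempty, is not a single point, and is not a pair of points with different values of $\nu$. A map $A$ of degree at least two is a \emph{generalized Latt\`es map} if
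\[
\nu(A(z))=\nu(z)\gcd\bigl(\deg_zA,\nu(A(z))\bigr),\qquad z\in\P^1,
\]
for some such $\nu$. Latt\`es maps are characterized by the stronger condition $\nu(A(z))=\nu(z)\deg_zA$. The class of generalized Latt\`es maps contains the special maps, and a map belongs to it if and only if one of its iterates does (see \cite[Section~2.3]{PakInv}).

We rely on three theorems of Pakovich. For the first, see \cite[Theorem~6.1]{semi}, or \cite[Theorem~3.1]{PakInv} and the comment after it.

\begin{theorem}\label{thm:primitive}
Let $A,B,X$ be rational maps of degree at least two such that $A\circ X=X\circ B$ and $\C(X,B)=\C(z)$. Then $A$ is a generalized Latt\`es map.
\end{theorem}

The second is \cite[Theorem~4.14]{PakInv}; see also \cite[Theorem~2.2]{PakB}.

\begin{theorem}\label{thm:cover}
For every non-special map $A$ there are rational maps $\theta$ and $\widetilde A$ such that $A\circ\theta=\theta\circ\widetilde A$ and $\widetilde A$ is not a generalized Latt\`es map.
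\end{theorem}

The third is \cite[Theorem~1.2]{fin}.

\begin{theorem}\label{thm:fin}
For every non-special map $A$ there is a finite set $\mathcal U\subset\Cent(A)$ such that $\Cent(A)=\{U\circ A^{\circ l}:U\in\mathcal U,\ l\geq0\}$.
\end{theorem}

The next lemma is also known (cf.\ \cite[Proposition~3.3]{PakInv}). We recall the short argument.

\begin{lemma}\label{lem:factor}
Let $A$ be a map of degree at least two that is not a generalized Latt\`es map, and let $A\circ X=X\circ B$. Then $B^{\circ l}=Y\circ X$ for some $l\geq0$ and some rational map $Y$.
\end{lemma}

\begin{proof}
We use induction on $\deg X$, the case $\deg X=1$ being clear. If $\deg X>1$, then Theorem~\ref{thm:primitive} and L\"uroth's theorem give $X=X'\circ W$ and $B=B'\circ W$ with $\deg W>1$. Hence $A\circ X'=X'\circ(W\circ B')$. By induction $(W\circ B')^{\circ l}=Y'\circ X'$ for some $l$ and $Y'$, and therefore $B^{\circ(l+1)}=B'\circ Y'\circ X$.
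\end{proof}

\subsection{Invariant and periodic curves}
Let $A_1,\ldots,A_m$ be non-special maps, and let $\Phi=(A_1,\ldots,A_m)$. A tuple $(X_1,\ldots,X_m)$ of rational maps \emph{parametrizes} a curve $C$ if $C$ is the image of $z\mapsto(X_1(z),\ldots,X_m(z))$. Injectivity is not required. The two lemmas below are taken from \cite[Theorem~4.1 and Lemma~4.4]{PakInv} and \cite[Section~4]{PakB}.

\begin{lemma}\label{lem:param}
If $C$ is a curve with $\Phi^{\circ s}(C)=C$, then there are a parametrization $(X_1,\ldots,X_m)$ of $C$ and a rational map $B$ such that $A_i^{\circ s}\circ X_i=X_i\circ B$ for all $i$. In particular, the maps $A_i$ have the same degree.
\end{lemma}

\begin{proof}
Let $E$ be the normalization of $C$, let $X_i\colon E\to\P^1$ be the coordinate projections, and let $B\colon E\to E$ be induced by $\Phi^{\circ s}$. The required equalities hold, so $\deg B\geq2$ and $E$ has genus at most one. Genus one is excluded, because $A_1^{\circ s}$ is not a Latt\`es map.
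\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $A_i\circ\theta_i=\theta_i\circ\widetilde A_i$ for all $i$. Put $\Theta=(\theta_1,\ldots,\theta_m)$ and $\widetilde\Phi=(\widetilde A_1,\ldots,\widetilde A_m)$. Then the $\Phi$-periodic curves are exactly the images under $\Theta$ of the $\widetilde\Phi$-periodic curves.
\end{lemma}

\begin{proof}
The image of a periodic curve is clearly periodic. Conversely, let $\Phi^{\circ s}(C)=C$. The curves $D$ with $\Theta(D)=C$ form a finite nonempty set, which $\widetilde\Phi^{\circ s}$ maps into itself. So one of them is periodic.
\end{proof}

\subsection{Finite groups of M\"obius transformations}
A finite group of M\"obius transformations is either cyclic, or dihedral of order $2n\geq6$, or one of the four groups in the following table. The table lists the three orbits on $\P^1$ whose points have nontrivial stabilizers.
\[
\begin{array}{l|c|c}
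\text{group}&\text{sizes of the orbits}&\text{orders of the stabilizers}\\ \hline
\fV=(\Z/2\Z)^2&2,\ 2,\ 2&2,\ 2,\ 2\\
\fA_4&4,\ 4,\ 6&3,\ 3,\ 2\\
\fS_4&6,\ 8,\ 12&4,\ 3,\ 2\\
\fA_5&12,\ 20,\ 30&5,\ 3,\ 2
\end{array}
\]
Groups of M\"obius transformations associated with iterates of a rational map were bounded in terms of the degree in \cite{PakSym}, and maps commuting with polyhedral groups were studied in \cite{DoM}. We need the following precise estimates.

\begin{lemma}\label{lem:degree}
Let $F$ be a non-special map of degree $e$ normalizing $G$.
\begin{enumerate}
\item If $G$ is cyclic of order $n$, then $e\geq n$. If $G$ is dihedral of order $2n\geq6$, then $e\geq n+1$.
\item If $G$ is $\fV$, $\fA_4$, $\fS_4$, or $\fA_5$, then $e$ is odd and is at least $3$, $3$, $5$, or $7$, respectively.
\item Suppose that $F$ commutes with all elements of $G$. If $G=\fA_4$, then $e\geq5$. If $G=\fA_5$, then $e=11$ or $e\geq19$.
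\end{enumerate}
In particular, $|G|\leq\max(2e-2,60)$.
\end{lemma}

\begin{proof}
(1) We may assume that $n\geq2$, and that $G$ is generated by a rotation $z\mapsto\zeta z$ of order $n$ together with, in the dihedral case, $z\mapsto1/z$. The automorphism $\varphi$ in \eqref{eq:norm} preserves the subgroup of rotations. Hence the set of zeros and the set of poles of $F$ are invariant under this subgroup. Since $F$ is not of the form $cz^{\pm e}$, one of these sets meets $\C^*$, and then it has at least $n$ points in $\C^*$. Thus $e\geq n$.

In the dihedral case, $F$ maps the set $\{0,\infty\}$ of fixed points of the rotations into itself, and $F(1/z)=c/F(z)$ for some constant $c$. So $F$ has both a zero and a pole in $\{0,\infty\}$, and $e\geq n+1$.

(2) Let $g$ generate the stabilizer of a point $p$. Let $q$ be the order of $g$, let $\zeta$ be its multiplier at $p$, and let $\ell=\deg_pF$. By \eqref{eq:norm}, $\varphi(g)$ fixes $F(p)$ and has multiplier $\zeta^\ell$ there. The multipliers of a M\"obius transformation of order $q>1$ at its two fixed points are mutually inverse primitive $q$th roots of unity. Hence $\gcd(\ell,q)=1$, and $\ell-1$ is even whenever $q$ is even.

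The ramification divisor $\sum_p(\deg_pF-1)p$ has degree $2e-2$ and is $G$-invariant. By what was just shown, orbits with stabilizers of even order enter it with even coefficients. So $2e-2$ is a sum, with repetitions allowed, of numbers from the set
\begin{equation}\label{eq:orbits}
\{4\},\qquad\{4,12\},\qquad\{8,12,24\},\qquad\text{or}\qquad\{12,20,60\}
\end{equation}
for $G=\fV$, $\fA_4$, $\fS_4$, or $\fA_5$, respectively. This proves (2).

(3) Now $\varphi$ is the identity, so $\ell\equiv\pm1\pmod q$. For $q\geq3$, the sign is $+$ if $F(p)=p$, and is $-$ if $F(p)$ is the other fixed point of $g$.

If $G=\fA_5$, the coefficient of the orbit of size $12$ is therefore zero or at least $3$. Hence $2e-2=20$ or $2e-2\geq36$.

Let $G=\fA_4$, and suppose that $e=3$. Then the critical points of $F$ are simple and form one of the two orbits of size four. Call it $O$, and call the other one $O'$. Every element of order three has one fixed point in $O$ and one in $O'$. By the rule of signs above,
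\begin{equation}\label{eq:tetra}
F(O)=O',\qquad F(O')=O'.
\end{equation}
Counting multiplicities, we get $F^{-1}(O')=O\cup O'$. Let $\nu=2$ on $O'$ and $\nu=1$ elsewhere. Then $\nu(F(z))=\nu(z)\deg_zF$ for all $z$, so $F$ is a Latt\`es map. This contradicts the hypothesis.
\end{proof}

Observe that \eqref{eq:orbits} and \eqref{eq:tetra} were obtained without using that $F$ is non-special.

\begin{proposition}\label{prop:N}
Let $F$ be a non-special map of degree $e$ normalizing $G$, let $k\geq1$, and put $d=e^k$. Then there is a positive integer $N\leq e^2-1$ such that all maps in $G\circ F^{\circ k}$ have the same $N$th iterate $Z$, the map $Z$ commutes with all elements of $\cS(G,F)$, and one of the following holds:
\begin{enumerate}
\item[(a)] $N\leq d$;
\item[(b)] $N$ is even and $N\leq2d-2$;
\item[(c)] $d=5$ and $N=12$;
\item[(d)] $d=11$, $N=30$, $G=\fA_5$, and some map in $G\circ F^{\circ k}$ commutes with all elements of $G$.
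\end{enumerate}
\end{proposition}

\begin{proof}
Put $B=F^{\circ k}$ and $\psi=\varphi^k$. Lemma~\ref{lem:degree} applies to both $F$ and $B$. Since
\[
(g\circ B)^{\circ N}=g\,\psi(g)\cdots\psi^{N-1}(g)\circ B^{\circ N},
\]
we look for $N$ such that
\begin{equation}\label{eq:product}
g\,\psi(g)\cdots\psi^{N-1}(g)=1\qquad\text{for all }g\in G.
\end{equation}
For such an $N$, the map $Z=B^{\circ N}$ commutes with $F$. It also commutes with each $g\in G$, because $g\circ B\circ g^{-1}\in G\circ B$. We go through the possible groups.

Let $G$ be cyclic of order $n$, so that $\psi(g)=g^a$ with $\gcd(a,n)=1$. Let $N$ be the length of the orbit of $0$ under the permutation $x\mapsto ax+1$ of $\Z/n\Z$. Then
\begin{equation}\label{eq:geom}
1+a+\cdots+a^{N-1}\equiv0\pmod n,\qquad N\leq n.
\end{equation}
So \eqref{eq:product} holds and $N\leq e$, which gives (a).

Let $G$ be dihedral of order $2n\geq6$, with subgroup of rotations $G'$. For every $g\in G$ we have $g\psi(g)\in G'$, that is, $(g\circ B)^{\circ2}\in G'\circ B^{\circ2}$. By the cyclic case, all maps in $G'\circ B^{\circ2}$ have the same $M$th iterate for some $M\leq n$. Then $N=2M\leq2e-2$ satisfies (b).

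Let $G=\fV$. Then \eqref{eq:product} holds with $N=2$, $4$, or $3$ when $\psi$ has order $1$, $2$, or $3$, respectively. As $d\geq3$, we get (a) or (b).

Finally, let $G$ be $\fA_4$, $\fS_4$, or $\fA_5$. Then $G$ embeds in $\Aut(G)$, which is $\fS_4$, $\fS_4$, or $\fS_5$, and $\psi$ is conjugation by an element $w$ of the latter group. The product in \eqref{eq:product} equals $(gw)^Nw^{-N}$. So we may take for $N$ the least common multiple of the orders of the elements of the coset $Gw$. If $w\in G$, then $w^{-1}\circ B$ commutes with $G$. This map shares an iterate with $B$, so it is non-special, and Lemma~\ref{lem:degree}(3) applies to it. We obtain the following values.
\[
\begin{array}{l|c|l}
\text{case}&N&\text{degree}\\ \hline
G=\fA_4,\ w\notin G&4&d\geq3\\
G=\fA_4,\ w\in G&6&d\geq5\\
G=\fS_4&12&d=5\text{ or }d\geq7\\
G=\fA_5,\ w\notin G&12&d\geq7\\
G=\fA_5,\ w\in G&30&d=11\text{ or }d\geq19
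\end{array}
\]
In each line, (b), (c), or (d) holds.

The inequality $N\leq e^2-1$ follows from $N\leq2e-2$ in the cyclic and dihedral cases, and from Lemma~\ref{lem:degree}(2) in the others.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}

\subsection{Towers of fields}
All fields in this section contain $\C$, and all field isomorphisms fix $\C$ pointwise. Thus $\gamma(U(u))=U(\gamma u)$ for an isomorphism $\gamma$, a rational map $U$, and a nonconstant element $u$.

Let $A$ be a rational map of degree at least two. An \emph{$A$-tower} is a triple $(K,\sigma,x)$, where $K$ is a field, $\sigma$ is an automorphism of $K$, and $x\in K\setminus\C$, such that
\[
\sigma x=A(x),\qquad K=\bigcup_{n\geq0}\C(\sigma^{-n}x).
\]
The elements $x_n=\sigma^{-n}x$ satisfy $x_n=A(x_{n+1})$. So $K$ is the direct limit of the rational function fields $\C(x_0)\subset\C(x_1)\subset\cdots$ defined by these relations, and $\sigma x_n=A(x_n)$. This shows that an $A$-tower exists and is unique up to isomorphism of triples.

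If $(K,\sigma,x)$ is an $A$-tower, then $(K,\sigma^s,x)$ is an $A^{\circ s}$-tower for every $s\geq1$. By uniqueness, every $A^{\circ s}$-tower arises in this way.

Any finitely many elements of $K$ lie in one of the fields $\C(x_n)$. Hence, by L\"uroth's theorem, every finitely generated subfield of $K$ other than $\C$ has the form $\C(t)$. For $v_1,\ldots,v_m\in K\setminus\C$, the \emph{locus} of $(v_1,\ldots,v_m)$ is the curve in $(\P^1)^m$ defined by the algebraic relations over $\C$ among the $v_i$. If $v_i=V_i(t)$, this curve is parametrized by $(V_1,\ldots,V_m)$. The locus does not change when one isomorphism is applied to all the $v_i$.

\begin{lemma}\label{lem:towers}
Suppose that none of $A_1,\ldots,A_m$ is a generalized Latt\`es map, and let $C$ be a $\Phi$-periodic curve of period $s$. Then there are a field $K'$, an automorphism $\sigma'$ of $K'$, and elements $u_1',\ldots,u_m'$ such that $(K',\sigma',u_i')$ is an $A_i^{\circ s}$-tower for every $i$, and $C$ is the locus of $(u_1',\ldots,u_m')$.
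\end{lemma}

\begin{proof}
Take $X_i$ and $B$ as in Lemma~\ref{lem:param}. Let $(K',\sigma',t)$ be a $B$-tower, and put $u_i'=X_i(t)$. Then $C$ is the locus of $(u_1',\ldots,u_m')$, and
\[
\sigma'u_i'=X_i(B(t))=A_i^{\circ s}(u_i').
\]
By Lemma~\ref{lem:factor} applied to $A_i^{\circ s}$, we have $(\sigma')^lt=B^{\circ l}(t)\in\C(u_i')$ for some $l$. Hence $(\sigma')^{-n}t\in\C((\sigma')^{-n-l}u_i')$ for all $n$, so the fields $\C((\sigma')^{-n}u_i')$ exhaust $K'$.
\end{proof}

\subsection{Automorphisms of a tower}
In this subsection, $A$ is a non-special map of degree $d$, and $(K,\sigma,x)$ is an $A$-tower. For $r\geq1$, let $\Gamma_r$ be the group of automorphisms of $K$ commuting with $\sigma^r$. Since $\Gamma_r\subset\Gamma_{rs}$, the union
\[
\Gamma=\bigcup_{r\geq1}\Gamma_r
\]
is a group. An element of $\Gamma_r$ is determined by its value at any one $x_n$, because the elements $\sigma^{-rj}x_n$, $j\geq0$, generate $K$.

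Define $\delta\colon K\setminus\C\to\Q_{>0}$ by $\delta(U(x_n))=d^{-n}\deg U$. This is consistent with the relations $x_n=A(x_{n+1})$, and $\delta(U(u))=\delta(u)\deg U$ for all $u\in K\setminus\C$. For $\gamma\in\Gamma$, the ratio
\[
\deg\gamma=\delta(\gamma u)/\delta(u)
\]
does not change when $u$ is replaced by $U(u)$. Any two nonconstant elements are rational functions of a third, so the ratio is independent of $u$. It follows that $\deg\colon\Gamma\to\Q_{>0}$ is a homomorphism, and that $\deg\gamma=\deg U$ whenever $\gamma u=U(u)$ for some $u$. In particular, $\deg\sigma=d$. Let $\Delta$ be the kernel of $\deg$.

The next lemma restates Theorem~\ref{thm:fin}. The quotient $\Gamma_r/\langle\sigma^r\rangle$ is a version of the group associated with $A^{\circ r}$ in \cite{PakComm}.

\begin{lemma}\label{lem:index}
For every $r\geq1$, the central subgroup $\langle\sigma^r\rangle$ has finite index in $\Gamma_r$.
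\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_r$, and write $\gamma x=V(\sigma^{-rj}x)$ with $j\geq0$. Replacing $\gamma$ by $\sigma^{rj}\gamma$, we may assume that $\gamma x=V(x)$. Then
\[
A^{\circ r}(V(x))=\gamma\sigma^rx=\sigma^r\gamma x=V(A^{\circ r}(x)),
\]
so $V\in\Cent(A^{\circ r})$. By Theorem~\ref{thm:fin}, $V=U\circ A^{\circ rl}$, where $U$ belongs to a finite set depending only on $A^{\circ r}$. Hence $\sigma^{-rl}\gamma x=U(x)$, and this equality determines $\sigma^{-rl}\gamma$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:model}
Let $\tau\in\Gamma$ satisfy $\tau^a=\sigma^b$ for some $a,b\geq1$. Let $H$ be a finite subgroup of $\Gamma$ normalized by $\tau$, and let $u_1,\ldots,u_m\in K$. Then there is $t\in K$ such that $u_1,\ldots,u_m\in\C(t)$ and
\[
\tau t=F(t),\qquad ht=g_h(t)\quad(h\in H),
\]
where the $g_h$ are pairwise distinct M\"obius transformations forming a group $G$, and $F$ is a non-special map of degree $\deg\tau$ normalizing $G$.
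\end{lemma}

\begin{proof}
Choose $n$ so that all $u_i$ lie in $\C(y)$, where $y=x_n$. Let $M$ be the subfield of $K$ generated by the finitely many elements
\[
h\tau^jy,\qquad h\in H,\quad 0\leq j<a.
\]
Then $M=\C(t)$ for some $t$, and $M$ is invariant under $H$. Moreover, $\tau(M)\subset M$. Indeed, $\tau h\tau^jy=h_1\tau^{j+1}y$ with $h_1=\tau h\tau^{-1}\in H$. For $j<a-1$ this is one of the generators of $M$, and for $j=a-1$ it equals $h_1\sigma^by=A^{\circ b}(h_1y)$.

Thus $\tau t=F(t)$ for a rational map $F$ of degree $\deg\tau=d^{b/a}>1$, and $ht=g_h(t)$ for M\"obius transformations $g_h$. We have $g_{hh'}=g_{h'}\circ g_h$, so the $g_h$ form a group $G$. They are distinct, because $g_h$ determines $hy$ and hence $h$. Evaluating $h\tau=\tau(\tau^{-1}h\tau)$ at $t$, we get
\[
F\circ g_h=g_{\tau^{-1}h\tau}\circ F,
\]
so $F$ normalizes $G$.

Finally, write $y=X(t)$. The equality $\tau^ay=\sigma^by$ means that $X\circ F^{\circ a}=A^{\circ b}\circ X$. Hence $F$ is non-special.
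\end{proof}

\begin{proposition}\label{prop:gamma}
The group $\Delta$ is finite. The group $\deg\Gamma$ is generated by an integer $e\geq2$, and every $\tau\in\Gamma$ of degree $e$ satisfies $\tau^a=\sigma^b$ for some $a,b\geq1$.
\end{proposition}

\begin{proof}
A coset of $\langle\sigma^r\rangle$ contains at most one element of degree one. So the group $\Delta_r=\Delta\cap\Gamma_r$ is finite by Lemma~\ref{lem:index}. It is normalized by $\sigma$. Applying Lemma~\ref{lem:model} with $\tau=\sigma$ and $H=\Delta_r$, and then Lemma~\ref{lem:degree}, we obtain
\[
|\Delta_r|\leq\max(2d-2,60).
\]
This bound does not depend on $r$, and $\Delta$ is the increasing union of the groups $\Delta_{r!}$. Hence $\Delta$ is finite.

By Lemma~\ref{lem:index}, every $\gamma\in\Gamma$ satisfies $\gamma^a=\sigma^b$ for some $a\geq1$ and $b\in\Z$, and $b>0$ if $\deg\gamma>1$. Write $d$ as a power of an integer $d_0$ that is not a perfect power. The rational number $\deg\gamma=d^{b/a}$ is then an integral power of $d_0$. So $\deg\Gamma$ is a nontrivial subgroup of the cyclic group generated by $d_0$.
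\end{proof}

\subsection{End of the proof}
By Theorem~\ref{thm:cover} and Lemma~\ref{lem:lift}, we may assume that no $A_i$ is a generalized Latt\`es map. Indeed, if the theorem holds for the maps $\widetilde A_i$, then it holds for the $A_i$ with $\theta_i\circ X_i$ in place of $X_i$. If all $A_i$ are equal, we choose the $\widetilde A_i$ equal as well.

Apply Lemma~\ref{lem:towers} to one periodic curve, of period $r$ say. Recalling that every $A_i^{\circ r}$-tower comes from an $A_i$-tower, we get a single field $K$ and $A_i$-towers $(K,\sigma_i,u_i)$ such that
\begin{equation}\label{eq:powers}
\sigma_1^r=\cdots=\sigma_m^r.
\end{equation}
If all $A_i$ are equal, we simply take $m$ copies of one tower. Let $\Gamma$ and $\Delta$ be the groups associated with $(K,\sigma_1,u_1)$, and let $d=\deg A_1$. By \eqref{eq:powers}, each $\sigma_i$ lies in $\Gamma$ and has degree $d$.

Take $e$ and $\tau$ as in Proposition~\ref{prop:gamma}, and write $d=e^k$. Apply Lemma~\ref{lem:model} to $\tau$, $H=\Delta$, and $u_1,\ldots,u_m$. This gives $t$, $F$, $G$, and rational maps $X_i$ with $u_i=X_i(t)$. An element $\gamma\in\Gamma$ of degree $e^j$, $j\geq0$, has the form $\tau^jh$ with $h\in\Delta$, and therefore
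\begin{equation}\label{eq:action}
\gamma t=(g_h\circ F^{\circ j})(t).
\end{equation}
In particular, $\sigma_it=B_i(t)$ with $B_i\in G\circ F^{\circ k}$, and the $B_i$ are equal if the $\sigma_i$ are. The equality $\sigma_iu_i=A_i(u_i)$ becomes $X_i\circ B_i=A_i\circ X_i$. So diagram \eqref{eq:diagram} commutes.

Now let $C$ be any $\Phi$-periodic curve, of period $s$, and take $K',\sigma',u_i'$ as in Lemma~\ref{lem:towers}. Both $(K,\sigma_i^s,u_i)$ and $(K',\sigma',u_i')$ are $A_i^{\circ s}$-towers. Hence there are isomorphisms $\iota_i\colon K\to K'$ with
\[
\iota_iu_i=u_i',\qquad\iota_i\sigma_i^s=\sigma'\iota_i.
\]
The automorphisms $\gamma_i=\iota_1^{-1}\iota_i$ of $K$ satisfy $\gamma_i\sigma_i^s=\sigma_1^s\gamma_i$. By \eqref{eq:powers}, they commute with $\sigma_1^{rs}$, so they belong to $\Gamma$. Since $\iota_1^{-1}u_i'=\gamma_iu_i$, the curve $C$ is the locus of $(\gamma_1u_1,\ldots,\gamma_mu_m)$.

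Multiplying all $\gamma_i$ on the left by the same large power of $\tau$ does not change this locus, so we may assume that $\deg\gamma_i\geq1$ for all $i$. By \eqref{eq:action}, $\gamma_it=U_i(t)$ with $U_i\in\cS(G,F)$. Then $\gamma_iu_i=X_i(U_i(t))$, and $C$ has a parametrization \eqref{eq:param}.

For the converse, suppose that a positive integer $N$ has the property
\begin{equation}\label{eq:central}
B_1^{\circ N}=\cdots=B_m^{\circ N}=Z,\quad\text{where $Z$ commutes with all elements of $\cS(G,F)$}.
\end{equation}
Then, for all $U_i\in\cS(G,F)$,
\[
A_i^{\circ N}\circ X_i\circ U_i=X_i\circ Z\circ U_i=X_i\circ U_i\circ Z.
\]
As $Z$ is surjective, every curve of the form \eqref{eq:param} is $\Phi^{\circ N}$-invariant. By Proposition~\ref{prop:N}, such an $N$ exists. \qed

\medskip

We record what the last paragraph gives.

\begin{corollary}\label{cor:central}
In the notation of Theorem~\ref{thm:structure}, if $N$ satisfies \eqref{eq:central}, then all $\Phi$-periodic curves are $\Phi^{\circ N}$-invariant. This applies, in particular, to the integer $N$ from Proposition~\ref{prop:N}. \qed
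\end{corollary}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:set}, and \ref{thm:diag}}

\subsection{Upper bounds}
Let $A_1,A_2$ be non-special maps of degree $d$ that have a periodic curve, and take the data provided by Theorem~\ref{thm:structure}. Then $d=e^k$, where $e=\deg F$. Let $N$ be as in Proposition~\ref{prop:N}. In cases (a), (b), and (c), we have
\begin{equation}\label{eq:bounds}
N\leq P(d),\qquad N\in\Pi(d).
\end{equation}

In case (d), we choose a smaller $N$. Here $d=11$, so $k=1$. The semigroup $\cS(G,F)$ is generated by $G=\fA_5$ and a map $B\in G\circ F$ commuting with $G$. Write $B_i=h_i\circ B$ with $h_i\in G$, and let $N$ be the least common multiple of the orders of $h_1$ and $h_2$. Then \eqref{eq:central} holds with $Z=B^{\circ N}$. Moreover, $N\in\{1,2,3,5,6,10,15\}$, so \eqref{eq:bounds} holds again.

By Corollary~\ref{cor:central}, this proves the bound in Theorem~\ref{thm:main}. The set $\Pi(d)$ contains all divisors of its elements and increases with $d$, so we also get the ``only if'' part of Theorem~\ref{thm:set}.

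Now let $A_1=A_2=A$. Then we may assume that $B_1=B_2=B$. If $k\geq2$, Proposition~\ref{prop:N} gives $N\leq e^2-1\leq d-1$. If $k=1$, then $\cS(G,F)$ is generated by $G$ and $B$. In this case \eqref{eq:central} holds for $N$ equal to the order of the automorphism $\psi$ defined by $B\circ g=\psi(g)\circ B$. We estimate this order using Lemma~\ref{lem:degree}.

If $G$ is cyclic of order $n$, then $N\leq\max(1,n-1)\leq d-1$.

If $G$ is dihedral of order $2n\geq6$, generated by a rotation $\rho$ and a reflection $\eta$, then $\psi(\rho)=\rho^a$ and $\psi(\eta)=\rho^b\eta$ with $\gcd(a,n)=1$. As in \eqref{eq:geom}, there is $M\leq n$ with $1+a+\cdots+a^{M-1}\equiv0\pmod n$. Then $a^M\equiv1\pmod n$, and $\psi^M$ fixes both $\rho$ and $\eta$. So $N\leq n\leq d-1$.

If $G$ is $\fV$, $\fA_4$, $\fS_4$, or $\fA_5$, then $N$ is at most $3$, $4$, $4$, or $6$, while $d$ is odd and at least $3$, $3$, $5$, or $7$. So $N\leq d-1$ unless $d=3$, and $N\leq4$ if $d=3$.

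This proves the bound for curves in Theorem~\ref{thm:diag}. The graph of a rational map $U$ is $(A^{\circ j},A^{\circ j})$-invariant if and only if $U$ commutes with $A^{\circ j}$. Hence $\Cent_\infty(A)=\Cent(A^{\circ N})$ for the same $N$.

\subsection{Extremal examples}
The diagonal of $(\P^1)^m$ is invariant under $\Phi^{\circ j}$ if and only if $A_1^{\circ j}=\cdots=A_m^{\circ j}$. To see that our examples are non-special, we use two standard observations. First, special maps are postcritically finite, so they have no fixed point with multiplier of modulus $1/2$. Second, a map of degree at least three is non-special if its critical points are simple and one of them is periodic. Indeed, Latt\`es maps have no periodic critical points, and the other special maps have a totally ramified point.

\begin{example}\label{ex:cyclic}
Let $n\geq2$, and let $\zeta$ be a primitive $n$th root of unity. The maps
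\[
A_1(z)=\frac{z}{z^n+2},\qquad A_2(z)=\zeta A_1(z)
\]
are non-special and have degree $n$. Since $A_2^{\circ j}=\zeta^jA_1^{\circ j}$, the diagonal has period $n$.
\end{example}

\begin{example}\label{ex:dihedral}
Let $d\geq2$ and $n=d-1$. Let $\zeta$ be a primitive $n$th root of unity, and choose $c$ with $c^2=\zeta$. The map
\[
A(z)=cz\,\frac{2z^n+1}{z^n+2}
\]
has degree $d$ and has multiplier $c/2$ at the origin, so it is non-special. With $\rho(z)=\zeta z$ and $\eta(z)=1/z$, we have
\[
A\circ\rho=\rho\circ A,\qquad A\circ\eta=\rho\circ\eta\circ A.
\]
Hence $A^{\circ j}\circ\eta=\rho^j\circ\eta\circ A^{\circ j}$. So $\eta$ commutes with $A^{\circ j}$ exactly when $n\mid j$, and its graph is an $(A,A)$-periodic curve of period $d-1$.

Next, put $A_1=A$ and $A_2=\eta\circ A$. Then
\[
A_2^{\circ2j}=\rho^{-j}\circ A^{\circ2j},\qquad A_2^{\circ(2j+1)}=\eta\circ\rho^{-j}\circ A^{\circ(2j+1)}.
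\]
Thus $A_1^{\circ j}=A_2^{\circ j}$ exactly when $2n\mid j$. In particular, $A_2$ is non-special, and the diagonal has period $2d-2$.
\end{example}

\begin{example}\label{ex:poly}
Let $(G,d)$ be $(\fA_4,3)$, $(\fS_4,5)$, or $(\fA_5,11)$. We use the classical construction of equivariant maps (see \cite{DoM}). Let $f(x,y)$ be a binary form with simple zeros that form a $G$-orbit of size $d+1$, and set
\[
R_d=[\partial f/\partial y:-\partial f/\partial x].
\]
The two partial derivatives have no common zero in $\P^1$, so $\deg R_d=d$. A lift of an element of $G$ to $\mathrm{SL}_2(\C)$ multiplies $f$ by a constant, so $R_d$ commutes with $G$. In suitable coordinates,
\[
R_5(z)=\frac{z^5-5z}{1-5z^4},\qquad R_{11}(z)=\frac{z^{11}+66z^6-11z}{1-66z^5-11z^{10}}.
\]

For $d=5$ and $d=11$, the count \eqref{eq:orbits} shows that the critical points of $R_d$ are simple and are exactly the $8$, respectively $20$, points fixed by elements of order three. This set is mapped into itself by $R_d$, so $R_5$ and $R_{11}$ are non-special. The same is true of $g\circ R_d$ for $g\in G$, because $(g\circ R_d)^{\circ j}=g^j\circ R_d^{\circ j}$.

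If $g_1,\ldots,g_m\in G$ have pairwise coprime orders, then the period of the diagonal for $A_i=g_i\circ R_d$ is the product of these orders. The orders $3,4$ in $\fS_4$ give period $12$ in degree $5$. The orders $3,5$ in $\fA_5$ give period $15$ in degree $11$. For $m=3$, the orders $2,3,5$ give period $30$ in degree $11$.

Finally, let $d=3$. The group $\fA_4$ lies in an octahedral group $\fS_4$. Let $w\in\fS_4$ have order four, and put $A=w\circ R_3$. The critical points of $R_3$ form an orbit $O$ with $R_3(O)=O'$, by \eqref{eq:tetra}, and $w$ interchanges the tetrahedra $O$ and $O'$. So $A$ permutes its four simple critical points and is non-special. For $g\in\fA_4$ we have
\[
A^{\circ j}\circ g=w^jgw^{-j}\circ A^{\circ j}.
\]
If $g$ has order three, it therefore commutes with $A^{\circ j}$ exactly when $4\mid j$, and its graph has period $4$.
\end{example}

Examples~\ref{ex:dihedral} and~\ref{ex:poly} show that the bounds in Theorems~\ref{thm:main} and~\ref{thm:diag} are attained. Together with Example~\ref{ex:cyclic}, and the diagonal for $A_1=A_2$, they realize every element of $\Pi(d)$ in degree at most $d$. This completes the proofs of the three theorems. \qed

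\subsection{Two consequences}
DeMarco and Mavraki \cite[Corollary~1.4]{DM} proved that if two non-special maps share an iterate, then the exponents can be bounded in terms of the degrees. For bicritical maps of even degree, an optimal bound is given in \cite{KLS}. We can now give the optimal bound in general.

\begin{corollary}\label{cor:common}
Let $W_1,W_2$ be non-special rational maps with a common iterate, and let $d$ be the larger of their degrees. Then $W_1^{\circ p}=W_2^{\circ q}$ for some positive integers $p,q\leq P(d)$. This bound is optimal for every $d\geq2$.
\end{corollary}

\begin{proof}
We may write $\deg W_1=c^a$ and $\deg W_2=c^b=d$, where $c\geq2$ is an integer, $a\leq b$, and $\gcd(a,b)=1$. If $b=1$, apply Theorem~\ref{thm:main} to the diagonal.

Let $b\geq2$, and apply Theorem~\ref{thm:structure} to the pair $(W_1^{\circ b},W_2^{\circ a})$. The diagonal and the graphs of $W_1$ and $W_2$ are periodic for this pair. For these three curves, the ratios of the degrees of the two projections are $1$, $c^a$, and $c^b$. By \eqref{eq:param}, any two such ratios differ by an integral power of $e=\deg F$. Hence $c$ is a power of $e$. By Proposition~\ref{prop:N} and Corollary~\ref{cor:central}, we have $W_1^{\circ bN}=W_2^{\circ aN}$ for some $N\leq c^2-1$. By Bernoulli's inequality,
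\[
aN\leq bN\leq b(c^2-1)\leq2(c^b-1)\leq P(d).
\]
Optimality follows from Examples~\ref{ex:dihedral} and~\ref{ex:poly}.
\end{proof}

\begin{remark}
For polynomials, $P(d)$ in Theorem~\ref{thm:main} can be replaced by $d-1$. Indeed, if $A_1$ is a polynomial, then the finite set $X_1^{-1}(\infty)$ is completely invariant under $B_1$, and hence under the map $Z=F^{\circ kN}$ of Proposition~\ref{prop:N}. Since $Z$ is non-special, it has exactly one exceptional point. This point is exceptional for $F$, and it is fixed by $G$ because $G$ commutes with $Z$. So we may assume that $F$ is a polynomial and that $G$ is a cyclic group of rotations about $0$, of order $n$. If $n>1$, then $F$ vanishes at $0$ and at $n$ or more other points. Hence $n\leq d-1$ in all cases, and $N\leq d-1$ by \eqref{eq:geom}. The bound is attained by the diagonal for $A_1=z^d+z/2$ and $A_2=\zeta A_1$, where $\zeta$ is a primitive $(d-1)$th root of unity.
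\end{remark}

\section{Periodic subvarieties of $(\P^1)^m$}

In this section, $\Phi=(A_1,\ldots,A_m)$ with non-special $A_i$. Subvarieties, like curves, are assumed to be irreducible and to project dominantly to each coordinate. Put $\Pi_1(d)=\{1\}$ and $\Pi_2(d)=\Pi(d)$. For $m\geq3$, put
\[
\Pi_m(d)=\begin{cases}\Pi(d),& d\leq10,\\ \Pi(d)\cup\{30\},& d\geq11.\end{cases}
\]

\begin{theorem}\label{thm:curves}
Let $m\geq3$ and $d\geq2$. If $A_1,\ldots,A_m$ have degree $d$, then all $\Phi$-periodic curves are $\Phi^{\circ N}$-invariant for one positive integer $N$, where $N\leq P(d)$ if $d\neq11$ and $N\leq30$ if $d=11$. These bounds are attained. The periods of curves, for all $m$-tuples of non-special maps of degree at most $d$, form the set $\Pi_m(d)$.
\end{theorem}

\begin{proof}
The integer $N$ of Proposition~\ref{prop:N} satisfies the stated bound and lies in $\Pi_m(d)$, and it has the required property by Corollary~\ref{cor:central}. The set $\Pi_m(d)$ contains all divisors of its elements and increases with $d$. In the other direction, all the periods in question were realized in Section~4 by diagonals in two or three coordinates. Repeating the last map realizes them in $m$ coordinates.
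\end{proof}

To pass to higher dimension, we follow \cite[Section~4]{PakB} and use a consequence of the work of Medvedev and Scanlon \cite{MS}. It is due to Bell, Ghioca, and Tucker \cite[Lemma~4.2]{BGT}; see also \cite[Lemma~4.1]{PakB}.

\begin{lemma}\label{lem:product}
Let $V\subset(\P^1)^m$ be a $\Phi$-periodic subvariety of dimension $r$. Then the coordinates can be divided into nonempty blocks $I_1,\ldots,I_r$ so that $V=C_1\times\cdots\times C_r$, where $C_j\subset(\P^1)^{I_j}$ is a periodic curve for $(A_i)_{i\in I_j}$.
\end{lemma}

The following theorem is the uniform and sharp version of \cite[Theorem~4.2]{PakB}.

\begin{theorem}\label{thm:higher}
Let $1\leq r\leq m$ and $d\geq2$. The periods of $r$-dimensional periodic subvarieties of $(\P^1)^m$, for all $m$-tuples of non-special maps of degree at most $d$, are exactly the numbers
\[
\lcm(n_1,\ldots,n_r),\qquad n_j\in\Pi_{m_j}(d),\quad m_j\geq1,\quad m_1+\cdots+m_r=m.
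\]
In particular, whatever $m$ and $r$ are, every such period divides
\[
L(d)=\lcm\bigl(d,\ 2\lcm(1,2,\ldots,d-1)\bigr),
\]
and the period $L(d)$ occurs for all sufficiently large $m$.
\end{theorem}

\begin{proof}
The period of a product $C_1\times\cdots\times C_r$ of periodic curves is the least common multiple of the periods of the factors. A factor in a block of size one is $\P^1$ and has period one. So the first assertion follows from Lemma~\ref{lem:product} and Theorems~\ref{thm:set} and~\ref{thm:curves}.

The number $L(d)$ is the least common multiple of $1,2,\ldots,d$ and $2,4,\ldots,2d-2$. It is divisible by $12$ for $d\geq5$ and by $30$ for $d\geq11$. Hence it is the least common multiple of the elements of $\Pi_m(d)$ for every $m\geq2$, and all periods divide it. To attain it, take one block of size two for each element of $\Pi(d)$, and blocks of size one for the remaining coordinates.
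\end{proof}

\begin{thebibliography}{99}

\bibitem{Beaumont}
A. Beaumont, \emph{On the centralizers of endomorphisms of the projective line}, arXiv:2512.13523.

\bibitem{BGT}
J. P. Bell, D. Ghioca, T. J. Tucker, \emph{Applications of $p$-adic analysis for bounding periods of subvarieties under \'etale maps}, Int. Math. Res. Not. IMRN (2015), 3576--3597.

\bibitem{CH}
Z. Chatzidakis, E. Hrushovski, \emph{Difference fields and descent in algebraic dynamics. I}, J. Inst. Math. Jussieu 7 (2008), 653--686.

\bibitem{Cohn}
R. M. Cohn, \emph{Difference algebra}, Interscience, New York, 1965.

\bibitem{DM}
L. DeMarco, N. M. Mavraki, \emph{Dynamical relations on $\P^1$, higher bifurcations, and arithmetic bigness}, arXiv:2610.40147.

\bibitem{DoM}
P. Doyle, C. McMullen, \emph{Solving the quintic by iteration}, Acta Math. 163 (1989), 151--180.

\bibitem{GN}
D. Ghioca, K. D. Nguyen, \emph{Dynamics of split polynomial maps: uniform bounds for periods and applications}, Int. Math. Res. Not. IMRN (2017), 213--231.

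\bibitem{KLS}
S. Koch, K. Lindsey, T. Sharland, \emph{Bicritical rational maps with a common iterate}, arXiv:2209.08012.

\bibitem{MS}
A. Medvedev, T. Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) 179 (2014), 81--177.

\bibitem{Milnor}
J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem{semi}
F. Pakovich, \emph{On semiconjugate rational functions}, Geom. Funct. Anal. 26 (2016), 1217--1243.

\bibitem{fin}
F. Pakovich, \emph{Finiteness theorems for commuting and semiconjugate rational functions}, Conform. Geom. Dyn. 24 (2020), 202--229.

\bibitem{PakComm}
F. Pakovich, \emph{Commuting rational functions revisited}, Ergodic Theory Dynam. Systems 41 (2021), 295--320.

\bibitem{PakInv}
F. Pakovich, \emph{Invariant curves for endomorphisms of $\P^1\times\P^1$}, Math. Ann. 385 (2023), 259--307.

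\bibitem{PakSym}
F. Pakovich, \emph{On symmetries of iterates of rational functions}, arXiv:2006.08154.

\bibitem{PakGen}
F. Pakovich, \emph{Periodic curves for general endomorphisms of $\C\P^1\times\C\P^1$}, arXiv:2506.09948.

\bibitem{PakPoly}
F. Pakovich, \emph{On intertwined polynomials}, preprint, 2025.

\bibitem{PakB}
F. Pakovich, \emph{Bounds on periods of curves for split rational maps}, arXiv:2611.29437.

\end{thebibliography}

\end{document}
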